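\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{A short route to the non-crossing triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\mnc}{\mathbf{m}^{(nc)}_L}
\newcommand{\mncs}{\mathbf{m}^{(nc)*}_L}
\DeclareMathOperator{\init}{in}

\begin{document}

\begin{abstract}
Petersen, Pylyavskyy and Speyer proved that non-crossing sets give a regular unimodular triangulation of the Gelfand-Tsetlin cone, and hence a basis of standard monomials for the Pl\"ucker algebra. We deduce their theorem, for all partial flag varieties, from the shape of a $2\times 2$ matrix with zero row and column sums, together with one factorization.
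\end{abstract}

\maketitle

\section{Introduction}

Let $X=(x_{ij})$ be a generic square matrix of size $m$. Each subset $I$ of $[m]=\{1,\ldots,m\}$ selects a minor $D_I$, with rows $1,\ldots,|I|$ and columns $I$. These minors generate the \emph{Pl\"ucker algebra}, whose classical basis consists of the products $D_{I_1}\cdots D_{I_n}$ read off from semi-standard tableaux. Building on~\cite{P}, Petersen, Pylyavskyy and Speyer~\cite{PPS} found a second basis, in which the sets $I_1,\ldots,I_n$ are pairwise \emph{non-crossing}. Their main theorem is the geometric fact behind this basis: non-crossing families are the faces of a regular unimodular triangulation of the cone of Gelfand-Tsetlin patterns. We give a short proof of this theorem (Theorem~\ref{thm:main} and Corollary~\ref{cor:regular}), and with it of the basis theorem (Corollary~\ref{cor:basis}).

In the language of lattice paths, the task is to show that every pattern decomposes in exactly one way into pairwise \emph{non-kissing} paths. In~\cite{PPS} the decomposition is built by the ``Boston driving rule''. Uniqueness is proved by putting two lexicographic orders on the paths through each edge, merging them, and checking that the resulting drawing obeys the rule at every node. Regularity is a further step. Santos, Stump and Welker~\cite{SSW} gave another proof for Grassmannians, based on an algorithm on tableaux. Danilov, Karzanov and Koshevoy~\cite{DKK} extended the theorem to flows in framed acyclic graphs. Their triangulations have since been obtained by eliminating vertices one at a time~\cite{MMS} and by a flow-tracing algorithm~\cite{B1,B2}, and have been related to $g$-vector fans of gentle algebras; see~\cite{ABD}.

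Our proof needs no rule for routing paths and no order on them. Given a linear relation among paths, we look at a shortest segment on which its coefficients fail to cancel. The four ways of choosing the first and last steps of that segment give a $2\times2$ matrix with zero row and column sums, and its off-diagonal entries exhibit a kiss on one side of the relation (Lemma~\ref{lem:relation}). This is all that uniqueness requires, and it is the step for which we know no earlier source. Existence, integrality and regularity then follow together by minimizing a weight. The weight, and the idea of lowering it by exchanging the tails of two paths, come from the regularity proof in~\cite[Section~8]{PPS}; similar heights appear in~\cite{DKK}. We add the observation that the drop in weight factors (Lemma~\ref{lem:exchange}), so that the small parameter of~\cite{PPS} can be taken to be $1/2$ for every $m$.

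Sections~\ref{sec:complex} and~\ref{sec:GT} set up sets, paths and patterns. Section~\ref{sec:rings} recalls how decompositions of patterns give bases. It quotes the classical sagbi theorem, as does~\cite{PPS}, and is not used for the triangulation. The proof itself is Section~\ref{sec:main}, and Section~\ref{sec:consequences} collects its consequences. No result of~\cite{PPS} or its successors is assumed.

\section{The non-crossing complex}\label{sec:complex}

Fix $m\geq1$ and a nonempty set of sizes $A\subseteq\{0,\ldots,m\}$. The \emph{partial staircase} $L$ is the directed graph whose nodes are the lattice points in the rectangles $[0,m-k]\times[0,k]$, for $k\in A$, and whose edges are the unit steps north ($N$) and east ($E$) between nodes. Its \emph{source} is the origin, and its \emph{sinks} are the nodes $(m-k,k)$ with $k\in A$. A \emph{path} always runs from the source to a sink. Paths correspond to subsets $I\subseteq[m]$ with $|I|\in A$: the $i$th step of $p(I)$ is north exactly when $i\in I$.

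Write $I=\{i_1<i_2<\cdots\}$, with $i_s=\infty$ for $s>|I|$, and similarly for $J$.

\begin{definition}[Crossing sets]
The sets $I$ and $J$ \emph{cross} if, possibly after exchanging their names, there are indices $s<t$ such that
\begin{equation}\label{eq:cross}
j_s<i_s<j_t<i_t \qquad\text{and}\qquad i_r=j_r \text{ for } s<r<t.
\end{equation}
The faces of the \emph{non-crossing complex} $\mnc$ are the families of sets, with sizes in $A$, no two of which cross.
\end{definition}

This is the rule of~\cite{PPS}. There the positions with $i_r=j_r$ are deleted first, which makes $s$ and $t$ consecutive, and the case $i_t=\infty$ is a separate clause.

A \emph{segment} is a directed walk in $L$, possibly a single node. For a segment $\sigma$, we write $N\sigma E$ for the walk obtained by adding a north step before $\sigma$ and an east step after it. The walks $N\sigma$, $\sigma E$, and so on are defined in the same way. They need not stay in $L$.

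\begin{definition}[Kissing paths]
Two paths \emph{kiss} if, for some segment $\sigma$, one contains $N\sigma E$ and the other contains $E\sigma N$.
\end{definition}

The following dictionary is from~\cite{PPS}; we supply the verification.

\begin{lemma}\label{lem:dictionary}
The sets $I$ and $J$ cross if and only if $p(I)$ and $p(J)$ kiss.
\end{lemma}

\begin{proof}
Steps $a$ through $b$ of $p(I)$ and $p(J)$ have the forms $N\sigma E$ and $E\sigma N$ exactly when $a\in I\setminus J$, $b\in J\setminus I$, $|I\cap[a]|=|J\cap[a]|$, and the two sets agree strictly between $a$ and $b$. If this holds, write $a=i_s$ and $b=j_t$. Then $j_s<a$, the elements between $a$ and $b$ have indices $s+1,\ldots,t-1$ in both sets, and $b<i_t$. This is~\eqref{eq:cross}. Conversely, given~\eqref{eq:cross}, put $a=i_s$ and $b=j_t$. Then $j_s<a<j_{s+1}$ and $i_{t-1}<b<i_t$, and the four conditions follow.
\end{proof}

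From now on we regard the faces of $\mnc$ as families of non-kissing paths.

\section{Gelfand-Tsetlin patterns}\label{sec:GT}

Draw a ray southwest from the source and a ray northeast from each sink. Together with $L$, these rays cut the plane into \emph{regions}. (In the terms of~\cite{PPS}, the bounded regions are the internal cells, and the unbounded ones correspond to the connectivity classes of external cells.) Let $V$ be the space of real functions on the regions that vanish on the northwesternmost region. For $T\in V$ and an edge $e$, let $T(e)$ be the entry to the right of $e$ minus the entry to its left. The numbers $T(e)$ determine $T$, since every region can be reached from the northwesternmost one by crossing edges from left to right.

\begin{definition}[Patterns]
The cone of \emph{Gelfand-Tsetlin patterns} is
\[
GT_L=\{T\in V : T(e)\geq0 \text{ for every edge } e\}.
\]
\end{definition}

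For a path $p$, let $T_p$ be the pattern equal to $1$ southeast of $p$ and to $0$ northwest of it. Thus $T_p(e)$ is $1$ if $e$ lies on $p$, and $0$ otherwise. A \emph{decomposition} of $T$ is a vector $c=(c_p)$ of non-negative reals, indexed by paths, such that $T=\sum c_pT_p$. It is \emph{non-kissing} if no two paths in its support kiss. Since $\sum c_p$ is the entry of $T$ in the southeasternmost region, the decompositions of $T$ form a compact set.

\begin{lemma}\label{lem:flow}
Every $T\in GT_L$ has a decomposition, and has an integral one if $T$ is integral.
\end{lemma}

\begin{proof}
This is the usual decomposition of a flow. At a node other than the source and the sinks, the sum of $T(e)$ over incoming edges equals the sum over outgoing edges: both are the entry southeast of the node minus the entry northwest of it. So if $T\neq0$, an edge with $T(e)>0$ extends to a path $p$ made of such edges. Subtract $(\min_{e\in p}T(e))\,T_p$, and induct on the number of edges with $T(e)>0$.
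\end{proof}

Let $GT^0_L$ be the convex hull of the $T_p$. By the lemma, it is the slice of $GT_L$ on which the southeasternmost entry is $1$. The sum of all the $T_p$ is positive on every edge, so $GT_L$ has full dimension in $V$. Hence the dimension of $GT^0_L$, denoted $N(L)$, is two less than the number of regions.

\section{Coordinate rings}\label{sec:rings}

Since $D_\emptyset=1$, we assume $0\notin A$ whenever we discuss algebras. Let $R_L$ be the algebra generated by the $D_I$ with $|I|\in A$. For a non-negative integral vector $c$, put $D^c=\prod_I D_I^{c_{p(I)}}$. Thus $y^c\mapsto D^c$ presents $R_L$ as a quotient $\CC[y_p]/\mathcal{I}_L$ of a polynomial ring with one variable for each path.

Order monomials in the $x_{ij}$ lexicographically, with $x_{11}>x_{12}>\cdots>x_{mm}$, so that the initial monomial $\init(D_I)$ is the diagonal $\prod_s x_{s,i_s}$. We use one classical fact, a form of the straightening law for semi-standard tableaux.

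\begin{theorem}[{\cite[Theorem~14.11]{MS}}]\label{thm:sagbi}
The initial monomial of any nonzero element of the Pl\"ucker algebra is a product of monomials $\init(D_I)$.
\end{theorem}

For an element of $R_L$, the sets in this product have sizes in $A$. Indeed, the degree of a product of minors in row $s$ of $X$ counts its factors of size at least $s$, so the sizes can be read from any one of its monomials.

The next statement is the standard use of a sagbi basis; compare~\cite[Chapter~11]{St} and~\cite[Section~4]{PPS}.

\begin{proposition}\label{prop:basis}
Let $w$ be a linear function of $c$. Suppose that, for every integral $T\in GT_L$, it has a unique minimizer $c(T)$ among the integral decompositions of $T$. Then the products $D^{c(T)}$ form a basis of $R_L$, and the $y^{c(T)}$ are the standard monomials of $\mathcal{I}_L$ for some term order.
\end{proposition}

\begin{proof}
Label the north edge $e$ ending at $(i-s,s)$ by the variable $x_e=x_{s,i}$. If $c$ is an integral decomposition of $T$, then $\init(D^c)$ equals
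\[
M(T)=\prod_{e\text{ north}}x_e^{T(e)}.
\]
Because $0\notin A$, every region can be reached from the northwesternmost one by crossing north edges only. So $M(T)$ determines $T$. The $D^{c(T)}$ therefore have distinct initial monomials and are independent. By Theorem~\ref{thm:sagbi}, repeated cancellation of initial terms writes any nonzero $f\in R_L$ as a combination of the $D^{c(T)}$ with $M(T)\leq\init(f)$. So they form a basis.

Compare monomials $y^c$ first by $\init(D^c)$, then by $w(c)$, and then lexicographically. This is a term order. If $c$ is not one of the $c(T)$, the expansion of $f=D^c$ just found involves only monomials smaller than $y^c$, so $y^c$ is not standard. The standard monomials thus give a basis contained in ours, and the two coincide.
\end{proof}

\section{The non-crossing triangulation}\label{sec:main}

We begin with the lemma that replaces the driving rule.

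\begin{lemma}\label{lem:relation}
If $\sum c_pT_p=0$, with real coefficients not all zero, then there are kissing paths $p$ and $q$ with $c_pc_q>0$.
\end{lemma}

\begin{proof}
For a walk $\tau$, let $c[\tau]$ be the sum of $c_p$ over the paths containing $\tau$. We have $c[e]=0$ for every edge $e$, while $c[p]=c_p\neq0$ for some path $p$. So a shortest segment $\tau$ of positive length with $c[\tau]\neq0$ has at least two edges. Delete its first and last edges to obtain $\sigma$. Then $c[\tau]$ is an entry of the matrix
\[
\begin{pmatrix}
c[N\sigma N] & c[N\sigma E]\\
c[E\sigma N] & c[E\sigma E]
\end{pmatrix}.
\]
As $\sigma$ avoids the source and the sinks, every path containing $\sigma$ has a step before it and a step after it. The row sums are therefore $c[N\sigma]$ and $c[E\sigma]$, and the column sums are $c[\sigma N]$ and $c[\sigma E]$. All four vanish by the choice of $\tau$. Hence the matrix is $\left(\begin{smallmatrix}-t&t\\ t&-t\end{smallmatrix}\right)$ with $t\neq0$. So some path containing $N\sigma E$ and some path containing $E\sigma N$ both have coefficients of the same sign as $t$.
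\end{proof}

Now fix $0<\epsilon\leq 1/2$. Encode a path $p$ by the word $u_1\cdots u_m$, with $1$ for north and $0$ for east. Following~\cite{PPS}, define the \emph{weight} of a path and of a decomposition by
\[
w(p)=\sum_{i<j}\epsilon^{j-i}(u_i-u_j)^2,\qquad w(c)=\sum_p c_p\,w(p).
\]

\begin{lemma}\label{lem:exchange}
If $p$ and $q$ kiss, there are paths $p'$ and $q'$ with
\[
T_{p'}+T_{q'}=T_p+T_q\qquad\text{and}\qquad w(p')+w(q')<w(p)+w(q).
\]
\end{lemma}

\begin{proof}
Say steps $a$ through $b$ form $N\sigma E$ in $p$ and $E\sigma N$ in $q$. Let $u$ and $v$ be the words of $p$ and $q$, and put $d_i=u_i-v_i$. Then $d_a=1$, $d_b=-1$, and $d_i=0$ in between. Form $p'$ and $q'$ by exchanging the tails of $p$ and $q$ from step $b$ on. The new pair uses the same edges as the old, so the sum of the patterns is unchanged. Only the terms of $w$ with $i<b\leq j$ are affected, and
\[
(u_i-u_j)^2+(v_i-v_j)^2-(u_i-v_j)^2-(v_i-u_j)^2=-2d_id_j.
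\]
So the total weight drops by
\[
-2\sum_{i<b\leq j}\epsilon^{j-i}d_id_j
=2\epsilon^{b-a}\Bigl(1+\sum_{i<a}d_i\epsilon^{a-i}\Bigr)\Bigl(1-\sum_{j>b}d_j\epsilon^{j-b}\Bigr).
\]
Both brackets are positive, since $|d_i|\leq1$ and $\epsilon+\epsilon^2+\cdots+\epsilon^m<1$.
\end{proof}

\begin{theorem}\label{thm:main}
Every $T\in GT_L$ has exactly one non-kissing decomposition; that is, $\mnc$ triangulates $GT_L$. This decomposition is the only one of least weight, and it is integral whenever $T$ is.
\end{theorem}

\begin{proof}
If $c\neq c'$ are decompositions of $T$, then Lemma~\ref{lem:relation}, applied to $c-c'$, gives two kissing paths that both lie in the support of $c$ or both lie in the support of $c'$. So at most one decomposition is non-kissing.

By Lemma~\ref{lem:flow} and compactness, $T$ has a decomposition of least weight. Any such decomposition $c$ is non-kissing. Indeed, if $p$ and $q$ in its support kissed, we could lower the weight by trading $\min(c_p,c_q)$ copies of $p$ and $q$ for the paths $p'$ and $q'$ of Lemma~\ref{lem:exchange}. This trade preserves integrality. So when $T$ is integral, the same argument applies to its finite, nonempty set of integral decompositions, and shows that one of them is non-kissing.
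\end{proof}

\begin{example}
In the $2\times2$ square, the only linear relation, up to scaling, is $T_{NENE}+T_{ENEN}=T_{NEEN}+T_{ENNE}$. The segment $\sigma$ in Lemma~\ref{lem:relation} is the central node, where the two paths on the left kiss. The left side outweighs the right by $2\epsilon(1-\epsilon)^2$.
\end{example}

\section{Regularity, bases and spheres}\label{sec:consequences}

We now read off the remaining forms of the theorem given in~\cite[Sections~7 and~8]{PPS}. Lift each point $T_p$ to height $w(p)$. The lower faces of the convex hull of the lifted points project to the \emph{regular subdivision} of $GT^0_L$ induced by $w$.

\begin{corollary}\label{cor:regular}
For every $0<\epsilon\leq1/2$, the regular subdivision of $GT^0_L$ induced by $w$ is $\mnc$, and it is a unimodular triangulation.
\end{corollary}

\begin{proof}
The lifts of a nonempty family $F$ of paths lie on a common lower face exactly when their barycenter lies on the lower boundary. This says that the decomposition with coefficient $1/|F|$ on each path of $F$ has least weight. By Theorem~\ref{thm:main}, that happens exactly when $F$ is non-kissing.

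For such an $F$, the $T_p$ with $p\in F$ are linearly independent by Lemma~\ref{lem:relation}. An integral point of their real span acquires positive coefficients when we add a large integer multiple of their sum. These coefficients are integers by Theorem~\ref{thm:main}. So the $T_p$ are a basis for the lattice points in their span, which is unimodularity.
\end{proof}

In particular $\mnc$ is a ball, pure of dimension $N(L)$. Like every regular triangulation of a polytope, it is shellable~\cite[Corollary~8.14]{Z}, and hence Cohen-Macaulay.

\begin{corollary}\label{cor:basis}
The products $D_{I_1}\cdots D_{I_n}$, over multisets of pairwise non-crossing sets with sizes in $A$, form a basis of $R_L$. They are the standard monomials for a term order, so the Stanley-Reisner ideal of $\mnc$ is an initial ideal of $\mathcal{I}_L$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:basis} and Lemma~\ref{lem:dictionary}.
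\end{proof}

\begin{definition}[Solid paths]
A path is \emph{solid} if it has the form $E^iN^jE^k$ or $N^iE^jN^k$, with $i,j,k\geq0$, and its middle run cannot be prolonged in $L$. Let $\mncs$ be the restriction of $\mnc$ to the paths that are not solid.
\end{definition}

\begin{corollary}
The complex $\mnc$ is the join of $\mncs$ with the simplex on the solid paths, and $\mncs$ is a (possibly empty) sphere.
\end{corollary}

\begin{proof}
Let $p=E^iN^jE^k$ be solid. If $p$ contains $E\sigma N$, then $\sigma$ starts on the horizontal axis, where no north edge arrives. If $p$ contains $N\sigma E$, then $\sigma$ ends on the last run of $p$, where no north edge departs. So $p$ kisses no path. The other kind of solid path is symmetric, and the first claim follows.

For the second we use the familiar quotient by the cone points (see~\cite{DKK,ABD}). Let $S$ be the sum, and $U$ the span, of the $T_p$ with $p$ solid. Every edge lies in the middle run of a solid path, so for any $T\in V$ we have $T+\lambda S\in GT_L$ when $\lambda$ is large. Hence each element of $V/U$ is a non-negative combination of the $T_p$ supported on a face of $\mncs$. The combination is unique: given two, we could add non-negative multiples of solid paths to each and obtain two non-kissing decompositions of one pattern. So $\mncs$ is realized by a complete simplicial fan in $V/U$, and is a sphere.
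\end{proof}

\begin{remark}
The description of the triangulation by the Boston rule~\cite[Theorem~7.1]{PPS} also follows. For integral $T$, that rule divides each edge $e$ into $T(e)$ lanes. At each inner node it lists the incoming lanes, northbound before eastbound and each group from left to right. It lists the outgoing lanes in the same way, and matches the two lists in order. Two of the resulting paths keep their relative order along a common segment, so they cannot kiss. By uniqueness in Theorem~\ref{thm:main}, every non-kissing multiset of paths is what the rule produces from its own pattern.
\end{remark}

\begin{remark}
Lemma~\ref{lem:relation} does not depend on the grid. In a framed graph~\cite{DKK}, the edges entering each inner node are linearly ordered, as are those leaving it. Two paths conflict if they contain $e\sigma f$ and $e'\sigma f'$ with $e<e'$ and $f>f'$. A shortest segment again gives a nonzero matrix $(c[e\sigma f])_{e,f}$ with zero row and column sums. Its first nonzero entry in reading order has an entry of the opposite sign to its right, and another below it. These two entries supply conflicting paths whose coefficients have the same sign.
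\end{remark}

\end{document}
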